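# A short proof of the connectedness theorem for associated graded rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Stefani, Rossi and Varbaro proved that if a complete local ring is connected in codimension $s>0$, then so is its associated graded ring, and that the converse holds when the graded ring is reduced. We give a short proof of the full theorem that is the same in all characteristics. It uses no homogenization, normalization, excellence or local cohomology, and it does not use Grothendieck's connectedness theorem.

## 1. Introduction

All rings are commutative and Noetherian. For a local ring $(R,\mathfrak m)$, write $\operatorname{gr}R=\bigoplus_{i\ge0}\mathfrak m^i/\mathfrak m^{i+1}$.

A ring $B$ of dimension $d$ is *connected in codimension $s$* if $\operatorname{Spec}B\setminus Z$ is connected for every closed set $Z$ with $\dim Z<d-s$. Here $\dim\emptyset=-\infty$. Taking the complements of the two open pieces of a disconnection gives an equivalent condition:

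> $(\star)$ Whenever $\operatorname{Spec}B$ is the union of two proper closed subsets $X$ and $Y$, we have $\dim(X\cap Y)\ge d-s$.

**Theorem.** *Let $R$ be a local ring, let $G=\operatorname{gr}R$, and let $s>0$ be an integer.*

**(a)** *Assume that the completion of $R/\mathfrak p$ is a domain for every minimal prime $\mathfrak p$ of $R$. (This holds if $R$ is complete.) If $R$ is connected in codimension $s$, then so is $G$.*

**(b)** *If $G$ is reduced and connected in codimension $s$, then $R$ is connected in codimension $s$.*

This is the main theorem of De Stefani, Rossi and Varbaro, in its general form [DRV, Theorem 4.10]. There the assumption on completions is made in both parts.

### Previous work

Brodmann [Br, Proposition 2.5] obtained the weaker conclusion that $G$ is connected in codimension $s+1$. Analogues for initial ideals in polynomial rings are due to Kalkbrener and Sturmfels [KS], Varbaro [Va], and Alanís-López, Núñez-Betancourt and Ramírez-Moreno [ANR]. Related connectedness questions for Rees valuations arise in Hübl and Swanson's work on Izumi's theorem [HS].

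The only proof of the full theorem that I know is the one in [DRV]. It has five parts.

1. A complete local ring $\operatorname{hom}(R)$ deforming $\widehat G$ is constructed, separately in equal and mixed characteristic.
2. Homogenization is shown to preserve prime ideals. This uses excellence, through finiteness of normalization and normality of completions.
3. Connectedness is compared among $R$, $\widehat R$ and $\operatorname{hom}(\widehat R)$, and between $G$ and $\widehat G$.
4. Grothendieck's connectedness theorem [SGA2, XIII, 2.1] is applied to $\operatorname{hom}(\widehat R)$. The textbook proof of that theorem rests on Hartshorne–Lichtenbaum vanishing [BS, Chapter 19].
5. The converse is proved by a Tor argument adapted from [ANR].

Using the completed extended Rees algebra shortens the first part, but by itself leaves the other four in place.

### What is new

The new contribution is a proof that needs none of these five parts.

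The essential case is that of a complete domain $R$. We write $R=C/P$, where $C$ and $\operatorname{gr}C$ are Cohen–Macaulay of the same dimension as $R$, and choose a nonzero $w\in C$ killed by $P$. Suppose $\operatorname{Spec}G$ splits into two pieces meeting in codimension at least two. Then a calculation with a regular sequence of length two splits $w$ uniquely modulo each power of the maximal ideal. Completeness splits $w$ itself, and Krull's intersection theorem gives a contradiction.

The converse is a direct calculation with initial forms.

Sections 2–4 contain the whole proof. The appendix, which is logically independent, gives a short proof of the deformation theorem of [DRV] as well.

The individual ideas have classical sources. Lemma 1 uses the simplest case of Valabrega and Valla's results on initial forms [VV]. Lemma 2 is a form of Hartshorne's depth-two argument [Ha]; see [Xi] for a recent treatment of such splittings. Passing through all infinitesimal neighbourhoods of a divisor is the method of [SGA2]. The annihilator of $P$ plays the role of a canonical module, whose relation to connectedness was studied by Hochster and Huneke [HH]. The reduction to domains follows the usual pattern, as in [BS, Chapter 19].

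### Facts used

Let $C$ be a local ring. For $0\ne f\in C$, let $f^*\in\operatorname{gr}C$ be its initial form. For a proper ideal $I$, let $I^*$ be the ideal spanned by the initial forms of its nonzero elements. Every nonzero homogeneous element of $I^*$ is such an initial form. If $f^*g^*\neq0$, then $fg\ne0$ and $(fg)^*=f^*g^*$. We have
$$
I^*J^*\subseteq (IJ)^*,\qquad \operatorname{gr}(C/I)=(\operatorname{gr}C)/I^*,\qquad \dim\, (\operatorname{gr}C)/I^*=\dim C/I. \tag{1}
$$
The last equality is [Ma, Theorem 13.9]. We also use the following textbook facts.

* **Cohen.** A complete local ring is a quotient of a complete regular local ring. The associated graded ring of a regular local ring is a polynomial ring [Ma, Theorems 29.4 and 14.4].
* **Krull.** If $t$ is a nonunit of a local ring $B$, then $\bigcap_n t^nB=0$ [Ma, Theorem 8.10].
* **Regular sequences.** If $x,y$ is a regular sequence on a module, then so is $x^n,y^n$ for $n\ge1$ [Ma, Theorem 16.1].
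* **Cohen–Macaulay rings.** They have no embedded primes and remain Cohen–Macaulay modulo a nonzerodivisor. In a Cohen–Macaulay standard graded algebra $H$ over a field, a proper homogeneous ideal $J$ contains a homogeneous regular sequence of length $\dim H-\dim H/J$ [BH, Proposition 1.5.11 and §2.1].

## 2. Two lemmas

**Lemma 1.** *Every complete local ring $R$ is a quotient of a complete local ring $C$ of the same dimension such that $C$ and $\operatorname{gr}C$ are Cohen–Macaulay.*

*Proof.* Consider presentations $R=C/P$ with $C$ complete local and with $C$ and $\operatorname{gr}C$ Cohen–Macaulay. One exists by Cohen's theorem. Choose one with $\dim C$ least.

Suppose $\dim C>\dim R$. By (1), $P^*$ then contains a homogeneous nonzerodivisor $f^*$ of $\operatorname{gr}C$, where $f\in P$. For every $g\ne0$ we get $fg\neq0$ and $(fg)^*=f^*g^*$. So $f$ is a nonzerodivisor and $\operatorname{gr}(C/fC)=(\operatorname{gr}C)/(f^*)$. Thus $C/fC$ gives a presentation of smaller dimension, a contradiction. ∎

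For an ideal $\mathfrak a$ and a module $M$, let $\Gamma_{\mathfrak a}(M)$ be the submodule of elements killed by some power of $\mathfrak a$.

**Lemma 2.** *If $\mathfrak a+\mathfrak b$ contains an $M$-regular sequence $x,y$, then*
$$\Gamma_{\mathfrak{ab}}(M)=\Gamma_{\mathfrak a}(M)\oplus\Gamma_{\mathfrak b}(M).$$

*Proof.* Both summands lie in the left side. An element of their intersection is killed by a power of $x$, so it is zero.

Now let $w\in M$ satisfy $\mathfrak a^k\mathfrak b^kw=0$. After replacing $x,y$ by powers, write
$$x=\alpha+\beta,\qquad y=\alpha'+\beta',\qquad \alpha,\alpha'\in\mathfrak a^k,\quad\beta,\beta'\in\mathfrak b^k .$$
Then $y\beta w=\beta\beta'w=x\beta'w$. Since $y$ is regular on $M/xM$, there is $u\in M$ with
$$xu=\beta w,\qquad\text{and hence}\qquad x(w-u)=\alpha w .$$
The right sides are killed by $\mathfrak a^k$ and $\mathfrak b^k$ respectively. Since $x$ is regular on $M$, we get $\mathfrak a^ku=0$ and $\mathfrak b^k(w-u)=0$. ∎

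## 3. Complete domains

**Proposition 3.** *If $R$ is a complete local domain, then $G=\operatorname{gr}R$ is connected in codimension one.*

*Proof.* Let $d=\dim R$. Write $R=C/P$ as in Lemma 1, let $\mathfrak n$ be the maximal ideal of $C$, and put $H=\operatorname{gr}C$. Since $\dim C/P=\dim C$, the prime $P$ is minimal. So there is $0\ne w\in C$ with $Pw=0$.

Consider the extended Rees algebra
$$A=C[t,\mathfrak nt^{-1}]\subseteq C[t,t^{-1}],\qquad \deg t=-1 .$$
The element $t$ is a nonzerodivisor, $A/tA=H$, and the degree zero part of $A/t^nA$ is $C/\mathfrak n^n$. The ideal $\mathfrak P=A\cap P[t,t^{-1}]$ has image $P^*$ in $H$. Hence
$$\operatorname{Spec}G=V(\mathfrak P+tA)\subseteq\operatorname{Spec}A .$$

Suppose that $\operatorname{Spec}G$ is the union of two proper closed subsets whose intersection has dimension at most $d-2$. After shrinking them, we may assume that they are unions of irreducible components. The minimal primes of $G$ are homogeneous, so the two sets are $V(\mathfrak a)$ and $V(\mathfrak b)$ for proper homogeneous ideals $\mathfrak a,\mathfrak b$ of $A$ containing $t$.

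*Step 1: split $w$ modulo $t^n$.* Since $H$ is Cohen–Macaulay of dimension $d$, the ideal $\mathfrak a+\mathfrak b$ contains an $H$-regular sequence $x,y$. This sequence is also regular on $A/t^nA$, which has a finite filtration with factors $t^jA/t^{j+1}A\cong H$.

The image of $w$ in $A/t^nA$ is killed by $\mathfrak P+t^nA$. The radical of this ideal contains $\mathfrak{ab}$, so the image is killed by a power of $\mathfrak{ab}$. By Lemma 2, it has a unique expression
$$w=u_n+v_n,\qquad u_n\in\Gamma_{\mathfrak a}(A/t^nA),\quad v_n\in\Gamma_{\mathfrak b}(A/t^nA).$$

*Step 2: pass to the limit.* The two submodules are graded and their sum is direct. Since $w$ has degree zero and is killed by $P$, the same is true of $u_n$ and $v_n$. In particular, $u_n,v_n\in C/\mathfrak n^n$. By uniqueness, $u_{n+1}$ and $v_{n+1}$ reduce to $u_n$ and $v_n$.

As $C$ is complete, these sequences define $u,v\in C$ with
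$$w=u+v,\qquad Pu=Pv=0 .$$
By symmetry we may assume $u\neq0$. Its annihilator in $C$ contains $P$ and lies in an associated prime of $C$. As $C$ has no embedded primes, $\operatorname{ann}_C(u)=P$. Comparing coefficients of Laurent polynomials gives
$$\operatorname{ann}_A(u)=\mathfrak P. \tag{2}$$

*Step 3: localize.* Choose $\mathfrak q\in\operatorname{Spec}G\setminus V(\mathfrak a)$, viewed as a prime of $A$. Each $u_n$ is killed by a power of $\mathfrak a$, so it vanishes after localizing at $\mathfrak q$. Thus $u\in t^nA_{\mathfrak q}$ for all $n$. Since $t\in\mathfrak q$, Krull's theorem gives $u=0$ in $A_{\mathfrak q}$. This contradicts (2), because $\mathfrak P\subseteq\mathfrak q$. ∎

## 4. Proof of the theorem

Let $d=\dim R=\dim G$. In both parts we verify $(\star)$.

**Proof of (a).** For each minimal prime $\mathfrak p$ of $R$, put
$$T_{\mathfrak p}=V(\mathfrak p^*)=\operatorname{Spec}\operatorname{gr}(R/\mathfrak p).$$
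The product of the minimal primes is nilpotent, so by (1) the sets $T_{\mathfrak p}$ cover $\operatorname{Spec}G$. Completion does not change the associated graded ring, so each $T_{\mathfrak p}$ is connected in codimension one by Proposition 3.

Moreover, $\dim T_{\mathfrak p}=\dim R/\mathfrak p>d-s$. If $\mathfrak p$ is the only minimal prime, this holds because $s>0$. Otherwise, $(\star)$ for $R$ gives another minimal prime $\mathfrak p'$ with
$$\dim R/\mathfrak p>\dim R/(\mathfrak p+\mathfrak p')\ge d-s.$$

Now let $\operatorname{Spec}G=X\cup Y$ with $X,Y$ proper closed subsets. If some $T_{\mathfrak p}$ lies in neither, then $(\star)$ for $T_{\mathfrak p}$ gives
$$\dim(X\cap Y)\ge\dim T_{\mathfrak p}-1\ge d-s .$$

Otherwise, divide the minimal primes of $R$ into those with $T_{\mathfrak p}\subseteq X$ and the rest, for which $T_{\mathfrak p}\subseteq Y$. Both classes are nonempty, since $X$ and $Y$ are proper. By $(\star)$ for $R$, there are $\mathfrak p$ in the first class and $\mathfrak p'$ in the second with $\dim R/(\mathfrak p+\mathfrak p')\ge d-s$. Then
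$$X\cap Y\supseteq T_{\mathfrak p}\cap T_{\mathfrak p'}\supseteq V\big((\mathfrak p+\mathfrak p')^*\big),$$
and the last set has dimension at least $d-s$ by (1). ∎

**Proof of (b).** The ring $R$ is reduced, because $f\ne0$ implies $(f^*)^n\neq0$ and hence $f^n\ne0$. Let $\operatorname{Spec}R=V(I)\cup V(J)$ with both subsets proper. Then $I$ and $J$ are nonzero proper ideals and $IJ=0$.

It follows that $I^*$ and $J^*$ are nonzero and $I^*J^*=0$. Since $G$ is reduced, $V(I^*)$ and $V(J^*)$ are proper closed subsets covering $\operatorname{Spec}G$, and $I^*\cap J^*=0$.

So the initial forms of nonzero elements $f\in I$ and $g\in J$ cannot cancel, and $(f+g)^*$ is one of $f^*$, $g^*$ and $f^*+g^*$. Therefore $(I+J)^*=I^*+J^*$. By (1) and $(\star)$ for $G$,
$$\dim R/(I+J)=\dim G/(I^*+J^*)\ge d-s .$$
∎

## Appendix. The deformation theorem

The first theorem in the introduction of [DRV] asserts the existence of the deformation used in their proof. We did not need it, but it too has a short proof that is the same in all characteristics.

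Let $(R,\mathfrak m,k)$ be a complete local ring and $G=\operatorname{gr}R$. By Cohen's structure theorem there is a local map $W\to R$ inducing an isomorphism of residue fields. Here $W=k$ in equal characteristic, and $W$ is a complete unramified discrete valuation ring in mixed characteristic. Put $W((t))=W[[t]][t^{-1}]$.

**Proposition 4.** *There is a complete local ring $D$, an algebra over both $R$ and $W[[t]]$, such that $t$ is a nonzerodivisor on $D$, $D/tD\cong\widehat G$, and the rings*
$$D\otimes_{W[[t]]}W((t))\qquad\text{and}\qquad R\otimes_WW((t))$$
*have isomorphic $\mathfrak m$-adic completions.*

*Proof.* Let $E=R[t,\mathfrak mt^{-1}]$ and $J=(\mathfrak mt^{-1})E$, so that $E/tE=G$ and $E/J=k[t]$. Let $D$ be the completion of $E$ at the maximal ideal $J+tE$. By exactness of completion, $t$ is a nonzerodivisor on $D$ and $D/tD\cong\widehat G$.

Each $E/J^n$ is a finite $W[t]$-module, and its $(J+tE)$-adic topology is the $t$-adic one. Hence
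$$D/J^nD\cong (E/J^n)\otimes_{W[t]}W[[t]] .$$
Inverting $t$ turns $E$ into $R[t,t^{-1}]$ and $J$ into the extension of $\mathfrak m$. So
$$D[t^{-1}]/\mathfrak m^nD[t^{-1}]\cong (R/\mathfrak m^n)\otimes_WW((t)),$$
compatibly in $n$. Taking inverse limits finishes the proof. ∎

In [DRV] the generic fibre is completed at the ideal generated by the variables $x_i$, together with $p$ in mixed characteristic. Those variables correspond to generators of $\mathfrak m$ divided by $t$, so this ideal corresponds to $JD[t^{-1}]=\mathfrak mD[t^{-1}]$.

## References

[ANR] L. Alanís-López, L. Núñez-Betancourt and P. Ramírez-Moreno, *Connectedness of square-free Groebner deformations*, Proc. Amer. Math. Soc. 150 (2022), 1405–1419.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised ed., Cambridge University Press, 1998.

[Br] M. Brodmann, *A few remarks on blowing-up and connectedness*, J. Reine Angew. Math. 370 (1986), 52–60.

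[BS] M. Brodmann and R. Y. Sharp, *Local Cohomology*, 2nd ed., Cambridge University Press, 2013.

[DRV] A. De Stefani, M. E. Rossi and M. Varbaro, *From a local ring to its associated graded algebra*, arXiv:2406.16421.

[Ha] R. Hartshorne, *Complete intersections and connectedness*, Amer. J. Math. 84 (1962), 497–508.

[HH] M. Hochster and C. Huneke, *Indecomposable canonical modules and connectedness*, Contemp. Math. 159 (1994), 197–208; arXiv:math/0211172.

[HS] R. Hübl and I. Swanson, *Discrete valuations centered on local domains*, J. Pure Appl. Algebra 161 (2001), 145–166.

[KS] M. Kalkbrener and B. Sturmfels, *Initial complexes of prime ideals*, Adv. Math. 116 (1995), 365–376.

[Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1989.

[SGA2] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux*, Documents Mathématiques 4, Société Mathématique de France, 2005.

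[Va] M. Varbaro, *Gröbner deformations, connectedness and cohomological dimension*, J. Algebra 322 (2009), 2492–2507.

[VV] P. Valabrega and G. Valla, *Form rings and regular sequences*, Nagoya Math. J. 72 (1978), 93–101.

[Xi] L. Xie, *Connectedness in codimension one and the non-$S_2$ locus*, arXiv:2605.06617.
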